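\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1.2in,vmargin=1.3in]{geometry}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\dra}{\dashrightarrow}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Sparse return sets on compactified tori]{The shape of sparse return sets for endomorphisms of compactified tori}
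\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Phi$ be a rational self-map of a torus over $\Qb$ which is regular on some projective model, and let $\Gamma$ be a finitely generated subgroup. Bell and Ghioca showed that an orbit of $\Phi$ visits $\Gamma$ along finitely many arithmetic progressions and a set of density zero, and they suggested that the latter set is of exponential type. We prove that it has $O(x^\varepsilon)$ elements up to $x$. If $\Phi^*$ has no nontrivial Jordan block at a root of unity on the N\'eron--Severi group, we determine its exact shape and confirm their prediction. These results are unconditional for automorphisms. For other maps they assume the Lang--Vojta conjecture for finite covers of tori. No case of the Dynamical Mordell--Lang conjecture is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a torus over $\Qb$ and let $\Gamma\subset T(\Qb)$ be a finitely generated subgroup. By Laurent's theorem \cite{La}, which is the toric case of the Mordell--Lang conjecture, the Zariski closure of any subset of $\Gamma$ is a finite union of cosets of subtori. The Dynamical Mordell--Lang conjecture \cite{BGT-book} predicts a similar regularity when $\Gamma$ is replaced by an orbit. Bell and Ghioca \cite{BG}, building on \cite{BCH}, intersected the two kinds of sets. For a rational self-map $\Phi$ of $T$ (or of any semiabelian variety) and a point $\alpha$ with a well-defined orbit, they proved that
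$$\{n\in\N_0\colon \Phi^n(\alpha)\in\Gamma\}$$
consists of finitely many arithmetic progressions and a set of Banach density zero. The sparse part is finite when $\Phi$ is regular on $T$, but it can be infinite for $x\mapsto x+1$. They put forward the conjecture that it is always the image of an exponential function.

In this paper we study that conjecture, in every dimension, for the maps which become regular on some projective variety birational to $T$. This class contains the examples in \cite{BG} (in their characteristic zero form), all endomorphisms of projective spaces and of projective toric varieties, and all automorphisms of rational projective varieties. We call a subset of $\N_0$ an \emph{exponential set} if it has the form
\begin{equation}\label{eq:exp}
P\cap(b+c\Delta),
\end{equation}
where $P$ is an infinite arithmetic progression, $b\in\Q$, $c\in\Q^*$, and $\Delta$ is a finitely generated subgroup of $\Q^*$.

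For non-invertible maps we need the following Diophantine statement, in which no dynamics appears (see Zannier \cite{Za}).

\begin{conj}\label{conj:Z}
Let $T$ be a split torus over a number field $K$, let $\Gamma\subset T(K)$ be a finitely generated subgroup, and let $\pi\colon W\to T$ be finite and surjective, with $W$ normal and geometrically irreducible. If $W(K)\cap\pi^{-1}(\Gamma)$ is Zariski dense in $W$, then $\pi$ is \'etale.
\end{conj}

In dimension one this follows from Siegel's theorem. In general it follows from the Lang--Vojta conjecture on integral points, by Kawamata's structure theorem \cite{Ka} and the Chevalley--Weil theorem. A proof of Vojta's conjecture has recently been announced by OpenAI (see the account in \cite{JH}). We have not verified it, so we keep Conjecture~\ref{conj:Z} as an explicit hypothesis.

Our main result is the following.

\begin{thm}\label{thm:main}
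Let $X$ be a projective variety over $\Qb$, and let $U\subseteq X$ be an open set identified with a locally closed subvariety of a torus $T$. Let $\Phi\colon X\to X$ be a morphism, let $\alpha\in X(\Qb)$, and let $\Gamma\subset T(\Qb)$ be a finitely generated subgroup. Assume that $\Phi$ is an automorphism or that Conjecture~\ref{conj:Z} holds. Then
$$R:=\{n\in\N_0\colon \Phi^n(\alpha)\in U\cap\Gamma\}$$
is the union of finitely many arithmetic progressions and a set $R_0$ with the following properties:
\begin{enumerate}
\item[(i)] $|R_0\cap[0,x]|=O(x^\varepsilon)$ for every $\varepsilon>0$;
\item[(ii)] if the action of $\Phi^*$ on $N^1(X)$ has no Jordan block of size at least $2$ whose eigenvalue is a root of unity, then $R_0$ is the union of a finite set and finitely many exponential sets;
\item[(iii)] if no eigenvalue of this action is a root of unity, then $R_0$ is finite.
\end{enumerate}
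\end{thm}

\begin{remark}
The hypothesis of (ii) holds for every surjective endomorphism of a variety with a polyhedral nef cone, such as a toric variety. It serves only to exclude a factor of the system that is an automorphism of a unirational variety with a dense orbit, zero entropy and unbounded degrees. There is no such automorphism in dimension at most two \cite{Gi,CF}, and we know of none in higher dimension. If one occurs, we obtain only (i).
\end{remark}

\begin{cor}\label{cor:main}
\begin{enumerate}
\item[(a)] In Theorem~\ref{thm:main}, suppose that $X$ is irreducible, that $\Phi$ is an automorphism of positive entropy, and that the orbit of $\alpha$ is Zariski dense. Then $R$ is finite.
\item[(b)] Assume Conjecture~\ref{conj:Z}, and let $\Phi$ be an endomorphism of $\bP^N$ over $\Qb$ of degree at least $2$. If an orbit contains infinitely many points of a finitely generated subgroup of $\bG_m^N(\Qb)$, then it enters a coset of a subtorus on which an iterate of $\Phi$ is a regular self-map.
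\end{enumerate}
\end{cor}

One step of the proof needs no projective model, and it gives a statement about all rational maps.

\begin{thm}\label{thm:rational}
Assume Conjecture~\ref{conj:Z}. Let $\Phi$ be a dominant rational self-map of a torus $T$ over $\Qb$ having an orbit whose intersection with a finitely generated subgroup is Zariski dense. Then $\Phi$ induces a regular self-map $\Phi'$ of a quotient torus of $T$, with $\deg\Phi'=\deg\Phi$.
\end{thm}

On $\bP^1$ these questions go back to Silverman's theorem on integral points in orbits \cite{Si}; see also \cite{KL}. In higher dimension, results in the same direction such as \cite{Ya,Ma,MY} use Vojta's conjecture, and they typically either conclude that a set of points is not Zariski dense or presuppose the Dynamical Mordell--Lang property for the orbit. The difficulty is that the orbit may return infinitely often to a proper coset which is not periodic. We show that infinitely many returns to $\Gamma$ force the orbit to be $p$-adically analytic, even when $\Phi$ is ramified. Here we follow a subvariety backwards, as Xie does for curves in \cite{Xi1}, and we use a form of the $p$-adic method of \cite{BGT,Po}. The deck groups of the iterates of $\Phi$ then split the system into a monomial factor and an automorphism. The latter is shown to have zero entropy by means of two height inequalities, which rest on the theorems of Corvaja--Zannier \cite{CZ} and Levin \cite{Le}.

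We do not treat positive characteristic or semiabelian varieties with an abelian part, and for maps with no regular projective model the conjecture of \cite{BG} remains open. The next two examples illustrate our statements.

\begin{example}
The map $\Phi(x,y)=\bigl(x+1,(x+1)y^2/x^2\bigr)$ is regular on $\bP^1\times\bP^1$ in the coordinates $(x,y/x)$. Take $\alpha=(1,5)$ and let $\Gamma$ be generated by $(2,2)$, $(3,3)$ and $(1,5)$. Then $R=\{2^i3^j-1\colon i,j\ge0\}$, so the group $\Delta$ in \eqref{eq:exp} need not be cyclic.
\end{example}

\begin{example}
For infinitely many algebraic pairs $(a,b)$, the map $(x,y)\mapsto\bigl(y,(y+a)/(x+b)\bigr)$ is an automorphism of positive entropy of a blow-up of $\bP^2$ \cite{BK}. By Corollary~\ref{cor:main}(a), a Zariski dense orbit of such a map has only finitely many points whose two coordinates are $S$-units.
\end{example}

The paper is organized as follows. Section~\ref{sec:technical} contains the facts we need on recurrences and heights. In Section~\ref{sec:generic} we reduce to generic orbits. In Section~\ref{sec:split} we split the dynamical system and prove Theorem~\ref{thm:rational}. We prove Theorem~\ref{thm:main} and Corollary~\ref{cor:main} in Section~\ref{sec:proof}.

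\section{Technical background}\label{sec:technical}

A sequence of points of an irreducible variety is \emph{generic} if every proper closed subset contains only finitely many of its terms. We regard the character group $M$ of a torus $T$ as a subgroup of $\Qb(T)^*/\Qb^*$, and we write $t^m$ for the character $m\in M$.

\subsection{Linear recurrence sequences}

All linear recurrences below are monic with integer coefficients.

\begin{lemma}\label{lem:lrs}
Let $(u_n)$ be a linear recurrence sequence in a finitely generated abelian group $A$, and fix a norm on $A\otimes\R$. There are $q\ge1$ and $c>0$ such that, on each residue class modulo $q$, either $u_n$ is eventually constant or $\|u_n\|\ge cn$ for all large $n$. In particular, $\{n\colon u_n\in A_0\}$ is eventually periodic for each subgroup $A_0$.
\end{lemma}

\begin{proof}
We may assume that $A$ is cyclic, and the finite case is clear. An integer sequence splits into nondegenerate ones. By Kronecker's theorem, each of these is eventually a polynomial or has a characteristic root of modulus greater than $1$. In the latter case it grows exponentially \cite{Ev,PS}. For the last assertion, pass to $A/A_0$.
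\end{proof}

\begin{lemma}\label{lem:stable}
Let $\Phi$ be a dominant rational self-map of $X$ with a generic orbit $(\alpha_n)$, and let $\Lambda\subset\Qb(X)^*/\Qb^*$ be a finitely generated subgroup with $\Phi^*\Lambda\subseteq\Lambda$. If the class of $\varphi$ lies in $\Lambda$, then $\varphi(\alpha_n)$ is, for large $n$, a linear recurrence sequence in a finitely generated subgroup of $\Qb^*$.
\end{lemma}

\begin{proof}
Generators of $\Lambda$ define a rational map to a torus which semiconjugates $\Phi$ to a regular self-map. Now apply the Cayley--Hamilton theorem, as in \cite[Section~3]{BG}.
\end{proof}

\subsection{Heights of images of points of $\Gamma$}

Let $T$ be a torus of positive dimension and let $(\gamma_i)$ be a generic sequence in a finitely generated subgroup of $T(\Qb)$. Choose a number field $K$ and a finite set of places $S$, containing the archimedean ones, such that the coordinates of all $\gamma_i$ are $S$-units. Absolute values are normalized so as to give the absolute logarithmic height $h$. Put $h_i=h(\gamma_i)$, which tends to infinity. We use two consequences of the Subspace Theorem. If $P$ is a nonzero Laurent polynomial over $K$ and $v\in S$, then by \cite[Theorem~2]{Ev},
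\begin{equation}\label{eq:Ev}
\log|P(\gamma_i)|_v=\max_m\log|\gamma_i^m|_v+o(h_i),
\end{equation}
where $m$ runs over the exponents of $P$. If $P$ and $Q$ are coprime, then by \cite{Le},
\begin{equation}\label{eq:Le}
\sum_{v\notin S}\bigl|\log\max(|P(\gamma_i)|_v,|Q(\gamma_i)|_v)\bigr|=o(h_i).
\end{equation}

After passing to a subsequence, the limits
$$w_v(m):=-\lim_i \frac{\log|\gamma_i^m|_v}{h_i}\qquad(v\in S,\ m\in M)$$
exist. The linear forms $w_v$ have sum zero and are not all zero. Let $M_0\ne M$ be the intersection of their kernels, and let $T_1\neq 1$ be the subtorus on which $M_0$ is trivial.

A linear form $w\colon M\to\R$ extends to the \emph{monomial valuation} of $\Qb(T)$ given by $w(\sum a_mt^m)=\min\{w(m)\colon a_m\ne0\}$. For a prime divisor $Z=\{P=0\}$ of $T$, with $P$ irreducible, put $\mu(Z)=-\sum_v w_v(P)$. Then $\mu(Z)\ge0$, with equality exactly when the exponents of $P$ lie in one coset of $M_0$. By construction,
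\begin{equation}\label{eq:product}
\sum_v w_v(\varphi)+\sum_Z\mu(Z)\ord_Z(\varphi)=0\qquad(\varphi\in\Qb(T)^*).
\end{equation}

Let $\psi\colon T\dra Y$ be a dominant map to a projective variety, and let $D$ be a Cartier divisor on $Y$. For a valuation $\nu$ of $\Qb(T)$, let $\nu(D)$ be the value of a local equation of $D$ at the centre of $\nu$ on $Y$. We set
$$\langle D\rangle:=\sum_v w_v(D)+\sum_Z\mu(Z)\ord_Z(D).$$
This number does not change when $K$ or $S$ is enlarged. We call $\psi$ \emph{reduced} if it is not invariant under any nontrivial subtorus. Every $\psi$ factors through a reduced map on a quotient torus, in which the image of $(\gamma_i)$ is again generic.

\begin{lemma}\label{lem:height}
We have $h_D(\psi(\gamma_i))=\langle D\rangle h_i+o(h_i)$. If $\psi$ is reduced and $D$ is ample, then $\langle D\rangle>0$. In that case $h(\gamma_i)=O\bigl(h_D(\psi(\gamma_i))\bigr)$ along the whole original sequence.
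\end{lemma}

\begin{proof}
By linearity we may assume that $D$ is very ample. Write a basis of $H^0(Y,D)\subset\Qb(T)$ as $\varphi P_0,\dots,\varphi P_s$, where the $P_j$ are Laurent polynomials with no common factor. Then $\nu(D)=-\nu(\varphi)-\min_j\nu(P_j)$, so \eqref{eq:product} gives
$$\langle D\rangle=-\sum_v\min_j w_v(P_j).$$
The height of $\psi(\gamma_i)$ is, up to $O(1)$, the sum over all places of $\max_j\log|P_j(\gamma_i)|_v$. The places outside $S$ contribute $o(h_i)$, by \eqref{eq:Le} applied to two general linear combinations of the $P_j$. The places in $S$ contribute $\langle D\rangle h_i+o(h_i)$, by \eqref{eq:Ev}.

We have $\langle D\rangle\geq0$. If equality holds, then all exponents of all the $P_j$ lie in one coset of $M_0$, and $\psi$ is invariant under $T_1$. The last assertion follows because this argument applies within every subsequence.
\end{proof}

\subsection{Two height inequalities}

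If $Y$ is smooth, projective and unirational, then $\Pic(Y)_\R=N^1(Y)_\R$. Hence each real numerical class has a height, well defined up to $O(1)$.

\begin{prop}\label{prop:heights}
Let $Y$ be smooth and projective of dimension $d>0$, let $\psi\colon T\dra Y$ be dominant, and put $y_i=\psi(\gamma_i)$.
\begin{enumerate}
\item[(a)] If $A$ is ample, then there is $c>0$ such that $h_{K_Y}(y_i)\le -c\,h_A(y_i)$ along a subsequence.
\item[(b)] If $D\in\Pic(Y)_\R$ is nef and nonzero, then $h_D(y_i)\to+\infty$ along a subsequence.
\end{enumerate}
\end{prop}

\begin{proof}
(a) We may assume that $\psi$ is reduced. By Lemma~\ref{lem:height} it suffices to show that $\langle K_Y\rangle<0$. Fix a nonzero rational $d$-form $\eta$ on $Y$. For a $d$-tuple $\partial=(\partial_1,\dots,\partial_d)$ of invariant vector fields on $T$, put $a_\partial=(\psi^*\eta)(\partial_1,\dots,\partial_d)$. We consider only tuples with $a_\partial\ne0$.

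Let $\nu$ be one of the valuations $w_v$ or $\ord_Z$. Choose local coordinates $z_1,\dots,z_d$ at a general point of its centre on $Y$. Then
$$\nu(a_\partial)-\nu(\dv\eta)=\nu\bigl(\det(\partial_jz_k)\bigr)\ge0,$$
because invariant vector fields preserve the local rings of $T$ and satisfy $w_v(\partial_jz)\ge w_v(z)$. If $\nu=w_v$ is nontrivial on $\Qb(Y)$, we can take $z_1$ to vanish on the centre, so the inequality is strict. Summing and using \eqref{eq:product}, we obtain $\langle K_Y\rangle\le0$.

Suppose that equality holds. Then every $w_v$ is trivial on $\Qb(Y)$. Moreover, each ratio $a_\partial/a_{\partial'}$ has order zero along every $Z$ with $\mu(Z)>0$, and value zero at every $w_v$. The first property makes the ratio a monomial times an element of $\Qb(M_0)$, and the second puts the monomial in $M_0$. So $\psi^*\eta$ is a rational function times a $T_1$-invariant form. It follows that $T_1$ preserves
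$$E=\{\varphi\in\Qb(T)\colon d\varphi\wedge\psi^*\eta=0\},$$
which is the algebraic closure of $\Qb(Y)$ in $\Qb(T)$. Choose $v$ with $w_v\ne0$. Since $w_v$ is trivial on $E$, this field embeds $T_1$-equivariantly in the residue field $\Qb(\ker w_v)$. Hence $E$ is fixed pointwise by the nontrivial subtorus of $T_1$ on which $\ker w_v$ is trivial. This is impossible, as $\psi$ is reduced.

(b) We use induction on $\dim T$. For a divisor $D$ on $Y$, choose $\varphi_D\in\Qb(T)^*$ whose divisor on $T$ is $\psi^*D$, and put
$$s_D(w)=w(D)-w(\varphi_D)\qquad(w\in\mathrm{Hom}(M,\R)).$$
Modulo linear functions, $s_D$ is additive in $D$ and depends only on its class, so it is defined for $D\in\Pic(Y)_\R$. By \eqref{eq:product} we have $\langle D\rangle=\sum_vs_D(w_v)$. If $D$ is very ample, then $s_D(w)=-\min_jw(P_j)$ in the notation of Lemma~\ref{lem:height}. Using a basis of very ample classes, we find one complete symmetric rational fan on whose cones all the $s_D$ are linear. Taking limits, we see that $s_D$ is convex when $D$ is nef.

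Put $b(w)=s_D(w)+s_D(-w)\ge0$. By subadditivity, $\langle D\rangle\ge b(w_v)$ for each $v$. So if $b$ vanishes only at the origin, then $\langle D\rangle>0$ and we are done. Otherwise $b$ vanishes on a ray of the fan, hence at a primitive cocharacter $\lambda$. The generic fibre of $T\to T/\lambda(\bG_m)$ is a projective line minus the two points given by the valuations $\pm\lambda$, and the degree of $\psi^*D$ on this line is $b(\lambda)=0$.

By flattening, there are a smooth projective model $Y'$ of $T/\lambda(\bG_m)$ and a normal projective model $W$ of $T$, with a morphism $W\to Y$ and an equidimensional morphism $W\to Y'$. The pullback of $D$ to $W$ is nef and is $\R$-linearly equivalent to a vertical divisor. By Zariski's lemma, over each codimension one point of $Y'$ this divisor is a multiple of the full fibre. By equidimensionality it is therefore the pullback of a class $D'\in\Pic(Y')_\R$, which is nef and nonzero. In particular $\dim Y'>0$. The height $h_D(y_i)$ differs by $O(1)$ from the $D'$-height of the image of $\gamma_i$ in $Y'$, and the induction hypothesis applies.
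\end{proof}

\section{Reduction to generic orbits}\label{sec:generic}

We adopt the hypotheses of Theorem~\ref{thm:main} and write $\alpha_n=\Phi^n(\alpha)$.

\subsection{General setup}

It suffices to prove the conclusion for each of the pairs $(\Phi^q,\alpha_r)$, where $r$ runs through a system of residues modulo $q$, because the substitution $n\mapsto qn+r$ preserves arithmetic progressions and exponential sets. We use this freely.

The closures of the tails of the orbit stabilize, and $\Phi$ permutes the components of the limit. So we may replace $X$ by a subvariety and assume that it is irreducible and that $\{\alpha_n\colon n\in P\}$ is dense for every infinite progression $P$. Then $\Phi$ is surjective, hence finite. We may also assume that $\dim X>0$ and that $R$ is infinite. The hypotheses in (ii) and (iii) will always refer to the original variety.

\subsection{A $p$-adic lemma}

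The next lemma is a variant of \cite{Po}; for a related use of idempotent reductions see \cite{Xi2}.

\begin{lemma}\label{lem:padic}
Let $p$ be an odd prime and let $\Phi$ be an endomorphism of a projective scheme $\mathcal X$ over $\Z_p$. Suppose that $y\in\Phi^k(\mathcal X(\Z_p))$ for every $k$. Then there is $q\ge1$ such that the points $\Phi^{qn}(y)$ lie in one affine chart, where their coordinates are restricted power series in $n$.
\end{lemma}

\begin{proof}
Modulo $p^j$, the point $y$ lies in the eventual image of a self-map of a finite set, so it is periodic. Hence $\Phi^{m!}(y)\to y$.

Replace $\Phi$ by an iterate fixing $y$ modulo $p$, and choose an affine chart with coordinates $z=(z_1,\dots,z_s)$ vanishing at $y$. On the residue class of $y$, the map $\Phi$ is given by a tuple $g$ of series in $\Z_p[[z]]$ with $g(0)\equiv0\pmod p$. Then $\Psi(z)=p^{-1}g(pz)$ is a tuple of restricted power series which is affine modulo $p$. After a further iteration we have $\Psi\circ\Psi\equiv\Psi\pmod p$.

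Thus the operator $\Psi^*$ on the ring $\Z_p\langle z\rangle$ of restricted power series is idempotent modulo $p$. Let $e\equiv\Psi^*\pmod p$ be the idempotent lifting it in the closure of $\Z_p[\Psi^*]$. Then $(\Psi^*)^{m!}\to e$. Since $\Psi^{m!}(0)\to0$, every $\varphi\in\Z_p\langle z\rangle$ satisfies
$$\varphi(\Psi^n(0))=\bigl((\Psi^*)^ne\varphi\bigr)(0)=\sum_{j\ge0}\binom nj\bigl((\Psi^*-1)^je\varphi\bigr)(0).$$
The coefficient of $\binom nj$ is divisible by $p^j$. As $p$ is odd, the sum is a restricted power series in $n$.
\end{proof}

\subsection{Following a coset backwards}

\begin{prop}\label{prop:generic}
The orbit $(\alpha_n)$ is generic, and $U$ is open in a coset of a subtorus. For every $k$, the normalization of this coset in the field extension defined by $\Phi^k$ is \'etale over it. Moreover, there is a prime $p$ for which some point of the orbit satisfies the conclusion of Lemma~\ref{lem:padic}.
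\end{prop}

\begin{proof}
Let $K$ be a number field over which all the data are defined. Choose $n_1<n_2<\cdots$ in $R$ such that $(\alpha_{n_i})$ is generic in an irreducible subvariety $V_0$ of positive dimension. By a diagonal argument we may assume that, for each $k$, the points $\alpha_{n_i-k}$ with $i$ large form a generic sequence in an irreducible subvariety $V_k$, and that $\Phi(V_{k+1})=V_k$. Each $V_k$ is defined over $K$.

By Laurent's theorem, $V_0\cap U$ is open in a coset. After translating by a point of $\Gamma$, we identify this coset with a subtorus $T_0$, and we put $\Gamma_0=\Gamma\cap T_0$. Let $T_k$ be the normalization of $T_0$ in $K(V_k)$. The points $\alpha_{n_i-k}$ give a dense set of $K$-points of $T_k$ above $\Gamma_0$. So $T_k\to T_0$ is \'etale: this is trivial if $\Phi$ is an automorphism, and it is Conjecture~\ref{conj:Z} otherwise. Let $\delta$ bound the cardinality of the fibres of $\Phi$. Then the degree of $T_k\to T_0$ is a product of integers at most $\delta$.

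Choose a prime $p>\max(2,\delta)$ and an embedding $K\subset\Q_p$ such that $(X,\Phi)$ has a projective model over $\Z_p$ and $\Gamma_0\subset T_0(\Z_p)$. Passing to a subsequence, we assume that all the $\alpha_{n_i}$ have the same image in $T_0(\mathbb F_p)$. Put $y=\alpha_{n_1}$.

Fix $k$, and take $i$ so large that $\alpha_{n_i}$ lifts to $T_k(K)$. With this lift as origin, $T_k$ is a split torus, and $T_k\to T_0$ is an isogeny followed by translation by $\alpha_{n_i}$. The isogeny has degree prime to $p$, so its image on $\Q_p$-points contains the kernel of reduction in $T_0(\Z_p)$. Therefore $y$ lifts to $T_k(\Q_p)$. Since $\Phi^k$ is finite, the birational map $T_k\dra V_k$ is regular above $V_0\cap U$, and this set contains $y$. We conclude that $y\in\Phi^k(X(\Q_p))$.

So Lemma~\ref{lem:padic} applies to $y$. By Strassmann's theorem, a closed subset containing infinitely many $\alpha_n$ contains $\alpha_n$ for all $n$ in an infinite progression, and hence equals $X$. Thus the orbit is generic, and $V_k=X$ for all $k$.
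\end{proof}

From now on we write $T$ and $\Gamma$ for $T_0$ and $\Gamma_0$. As the orbit is generic, we may discard finitely many of its points and replace $X$ by its normalization. Thus $X$ is normal and birational to $T$, and $R=\{n\colon\alpha_n\in\Gamma\}$. We put $L=\Qb(T)$ and $\sigma=\Phi^*\colon L\to L$.

\section{Splitting the dynamical system}\label{sec:split}

\subsection{The monomial factor}

A \emph{unit factor} of a monic integer polynomial is a monic irreducible factor with constant term $\pm1$. An injective endomorphism $\sigma$ of a lattice $\Lambda$ satisfies $\bigcap_k\sigma^k\Lambda=0$ if and only if its characteristic polynomial has no unit factor. Indeed, this intersection is the largest subgroup on which $\sigma$ is bijective.

\begin{lemma}\label{lem:factor}
Let $\Phi$ be a dominant rational self-map of $T$ such that, for every $k$, the normalization of $T$ in the extension defined by $\Phi^k$ is \'etale over $T$. Then there is a saturated subgroup $\Lambda\subseteq M$ with $\sigma\Lambda\subseteq\Lambda$ and $\bigcap_k\sigma^k\Lambda=0$, such that the regular map $\Phi'$ induced on the quotient torus $T'$ with character group $\Lambda$ has degree $\deg\Phi$.
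\end{lemma}

\begin{proof}
Extend $\sigma$ to an automorphism of $L_\infty=\bigcup_kL_k$, where $L_k=\sigma^{-k}L$. By hypothesis $L_k$ is the function field of a torus $T_k$ isogenous to $T$. Let $M_k\supseteq M$ be its character group, and put $M_\infty=\bigcup_kM_k$. Then $M_k=M_\infty\cap(L_k^*/\Qb^*)$.

Let $\Omega$ be the intersection of the kernels of all homomorphisms $L_\infty^*/\Qb^*\to\Z$. It is a saturated subgroup, and $\sigma\Omega=\Omega$. A function whose class is not in $M_\infty$ has nonzero order along a prime divisor of some $T_k$. This valuation extends to a $\Z$-valued valuation of $L_\infty$, because the tower is \'etale. Hence $\Omega\subseteq M_\infty$.

The group $M_\infty/\Omega$ has finite rank and its elements are separated by homomorphisms to $\Z$. It therefore embeds in some $\Z^j$, and so $C:=[M_\infty:M+\Omega]$ is finite. Put $\Omega_k=\Omega\cap M_k$. Then $\sigma\Omega_{k+1}=\Omega_k$, and in particular $\sigma\Omega_0\subseteq\Omega_0$. We have
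$$(\deg\Phi)^k=[M_k:M]\le C\,[\Omega_k:\Omega_0]=C\,|\det(\sigma|\Omega_0)|^k$$
for all $k$, so $\deg\Phi\le|\det(\sigma|\Omega_0)|$.

Let $Q$ be the characteristic polynomial of $\sigma|\Omega_0$ with its unit factors removed, and let $\Lambda$ be the kernel of $Q(\sigma)$ on $\Omega_0$. Then $\Lambda$ is saturated in $M$, and $\deg\Phi'=|Q(0)|\ge\deg\Phi$. The reverse inequality holds because $T\to T'$ has irreducible fibres.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
Let $K$ be a number field of definition. The points $\alpha_{n-k}$ with $\alpha_n\in\Gamma$ give a dense set of $K$-points above $\Gamma$ on the normalization of $T$ in the extension defined by $\Phi^k$. By Conjecture~\ref{conj:Z}, Lemma~\ref{lem:factor} applies.
\end{proof}

\subsection{The invertible factor}

We return to the projective variety $X$, and we let $\pi\colon X\dra T'$ be the map given by Lemma~\ref{lem:factor}.

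\begin{prop}\label{prop:split}
There are a normal irreducible projective variety $B$ with an automorphism $\Phi_B$, a finite equivariant morphism $B\to X$, an action of a finite group $F$ on $B$ normalized by $\Phi_B$, and an equivariant rational map $\psi\colon X\dra B/F$, such that
$$(\pi,\psi)\colon X\dra T'\times B/F$$
is dominant and generically finite.
\end{prop}

\begin{proof}
Since $1$ is not an eigenvalue of $\sigma|\Lambda$, the map $\Phi'$ has a fixed point. We take it as the origin of $T'$, so that $\Phi'$ is an isogeny. Since $\deg\Phi=\deg\Phi'$, the cover $\Phi^k$ is birationally the base change of $\Phi'^k$ along $\pi$. It is thus Galois, with a group $G_k$ that maps isomorphically onto $\ker\Phi'^k$. As $X$ is normal and $\Phi^k$ is finite, $G_k$ acts regularly on $X$ and $\Phi^k$ is the quotient map.

The union $G=\bigcup_kG_k$ is an abelian torsion group. It acts on the lattice $N^1(X)$ through a finite group, so it fixes an ample class. The stabilizer of an ample class in $\Aut(X)$ is an algebraic group \cite{Li}, and it is linear because $X$ is rational. Hence the Zariski closure $H$ of $G$ is a diagonalizable group.

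The action of $H$ descends to $X/G_1=X$. This gives a homomorphism $\rho\colon H\to\Aut(X)$ with kernel $G_1$ and
\begin{equation}\label{eq:rho}
\Phi(hx)=\rho(h)\Phi(x).
\end{equation}
We have $\rho(G_{k+1})=G_k$, so $\rho(H)=H$ and $\ker\rho^k=G_k$. Let $\widehat H$ be the character group of $H$. The density of $G$ gives $\bigcap_k(\rho^*)^k\widehat H=0$. As $\rho^*$ is injective, it is bijective on the torsion of $\widehat H$. So $H$ is a torus, and the characteristic polynomial of $\rho^*$ has no unit factor.

The group $G$ multiplies each character in $\Lambda$ by constants, so the same holds for $H$. Thus $\pi(hx)=\theta(h)\pi(x)$ for a homomorphism $\theta\colon H\to T'$, and $\theta\rho=\Phi'\theta$. This homomorphism is surjective because $\bigcup_k\ker\Phi'^k$ is dense in $T'$. Its kernel $F$ is stable under $\rho$ and meets $G_1$ trivially, so $\rho$ restricts to an automorphism of $F$. The absence of unit factors now shows that $F$ is finite.

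Let $X^\circ$ be the complement of the zeros and poles of the characters in $\Lambda$. It is stable under $H$, and also under $\Phi$ because $\Phi$ is finite and $\sigma\Lambda\subseteq\Lambda$. The map $\pi\colon X^\circ\to T'$ is regular. Its fibres are permuted transitively by $H$, so they are all irreducible. Let $B^\circ$ be the fibre over the origin. Then $X^\circ=(H\times B^\circ)/F$. We obtain a map $\psi\colon X^\circ\to B^\circ/F$, which is equivariant by \eqref{eq:rho}, and $(\pi,\psi)$ is surjective with finite fibres.

Finally, $\Phi$ is injective on $B^\circ$, since its fibres are $G_1$-orbits and $\theta$ is injective on $G_1$. So $\Phi$ induces a finite birational self-map of the closure of $B^\circ$, and hence an automorphism of the normalization $B$ of this closure.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $Y$ be a resolution of $B/F$ to which $\Phi_B$ lifts as an automorphism $\Phi_Y$. We regard $\psi$ as a dominant map $T\dra Y$. For large $n$, the points $y_n=\psi(\alpha_n)$ form a generic orbit of $\Phi_Y$. Let $A$ be an ample class on $Y$.

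\subsection{The invertible factor has zero entropy}

\begin{prop}\label{prop:entropy}
All eigenvalues of $\Phi_Y^*$ on $N^1(Y)$, and of $\Phi_B^*$ on $N^1(B)$, are roots of unity.
\end{prop}

\begin{proof}
We may assume that $\dim Y>0$. Since $\Phi_Y^*K_Y=K_Y$, we have $h_{K_Y}(y_n)=O(n)$. By Proposition~\ref{prop:heights}(a), there is an infinite set $R'\subseteq R$ on which $h_A(y_n)=O(n)$.

Suppose that the spectral radius $\lambda$ of $\Phi_Y^*$ is greater than $1$. By the Perron--Frobenius theorem for cones, there is a nonzero nef class $D$ with $\Phi_Y^*D=\lambda D$. Then $h_D(y_{n+1})=\lambda h_D(y_n)+O(1)$, so $h_D(y_n)=c\lambda^n+O(1)$ for some $c\in\R$. Proposition~\ref{prop:heights}(b) gives $c>0$. But $h_D=O(h_A)+O(1)$, which contradicts the bound on $R'$.

So $\lambda=1$. The spectral radius on $N^1(B)$ is the same, because the first dynamical degree is invariant under generically finite semiconjugacy \cite{DN}. Kronecker's theorem finishes the proof.
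\end{proof}

\subsection{A criterion for periodicity}

\begin{lemma}\label{lem:characters}
Every finitely generated $\sigma$-stable subgroup $\Lambda_1\subset L^*/\Qb^*$ is contained in $M$. If $L$ is algebraic over $\Qb(\Lambda_1)$, then $\Phi$ is regular on $T$ and $R$ is eventually periodic.
\end{lemma}

\begin{proof}
Let the class of $\varphi$ lie in $\Lambda_1$. By Lemma~\ref{lem:stable}, the points $(\alpha_n,\varphi(\alpha_n))$ with $n\in R$ large lie in a finitely generated subgroup of $T\times\bG_m$. They are dense in the graph of $\varphi$, so by Laurent's theorem the closure of this graph is a coset. Hence $\varphi$ is a constant times a character.

If $L$ is algebraic over $\Qb(\Lambda_1)$, then $M$ is the saturation of $\Lambda_1$ in $L^*/\Qb^*$, so $\sigma M\subseteq M$. Now apply Lemmas~\ref{lem:stable} and~\ref{lem:lrs}.
\end{proof}

\subsection{Proof of parts (ii) and (iii)}

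Pullback from the N\'eron--Severi space of the original variety to $N^1(B)_\R$ is equivariant for an iterate of the original map, and its image contains an ample class. By Proposition~\ref{prop:entropy}, it kills the generalized eigenspaces whose eigenvalues are not roots of unity.

Under the hypothesis of (iii), $B$ is therefore a point, and Lemma~\ref{lem:characters} applies with $\Lambda_1=\Lambda$. This proves (iii).

Under the hypothesis of (ii), an iterate of $\Phi_B$ fixes an ample class. After passing to a further iterate, $\Phi_B$ commutes with $F$ and generates a dense subgroup of a connected commutative algebraic group acting on $B/F$. This action has a dense orbit. That orbit is itself a commutative algebraic group, on which $\Phi_B$ acts by a translation. It is unirational, hence linear, and it has a dense cyclic subgroup. So it is $\bG_m^j$ or $\bG_a\times\bG_m^j$ for some $j$.

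Let $\Lambda_1$ be the saturation of the group generated by $\Lambda$ and the characters of $\bG_m^j$. It is $\sigma$-stable, and it lies in $M$ by Lemma~\ref{lem:characters}. If there is no factor $\bG_a$, the same lemma shows that $R$ is eventually periodic. Otherwise $\Lambda_1$ has rank $\dim T-1$, and there is $\tau\in L$ with $\sigma\tau=\tau+1$ and $\tau(\alpha_n)=n$ for large $n$.

\begin{lemma}\label{lem:clock}
In this last case, $M=\Z y\oplus\Lambda_1$ for a character $y$ of the form $y=a(\tau-b)$, with $a\in\Qb^*$ and $b\in\Q$.
\end{lemma}

\begin{proof}
Factor $\tau\colon T\dra\bP^1$ through a reduced map on a quotient torus, with saturated character group $M_\tau\ne0$. By Lemma~\ref{lem:height}, each $\chi\in M_\tau$ satisfies $h(\chi(\alpha_n))=O(\log n)$ for $n\in R$. On the other hand, a nontrivial $\chi\in\Lambda_1$ takes each value only finitely often on the orbit, so $h(\chi(\alpha_n))\ge cn$ for large $n$ by Lemmas~\ref{lem:stable} and~\ref{lem:lrs}. Hence $M_\tau\cap\Lambda_1=0$, and $M_\tau$ is generated by one primitive character $y$.

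The field $\Qb(y)$ is the algebraic closure of $\Qb(\tau)$ in $L$, so $\sigma$ restricts to an automorphism of it. The set of branch values of $\tau$, as a function of $y$, is therefore stable under translation by $1$. It is thus contained in $\{\infty\}$, which forces $y$ to be a M\"obius transform of $\tau$.

Enlarge $K$ and $S$, with $K/\Q$ Galois and $S$ stable under the Galois group. If $b\ne\infty$ is the zero or the pole of this M\"obius transform, then $n-b$ is an $S$-unit for all large $n\in R$, because $y(\alpha_n)$ is one. The same is then true for the conjugates of $b$. Two distinct numbers with this property would give infinitely many solutions of a unit equation in two variables. So, after replacing $y$ by $y^{-1}$ if necessary, $y=a(\tau-b)$ with $b\in\Q$.

Let $e$ be the index of $\Z y\oplus\Lambda_1$ in $M$. Since $M/\Lambda_1\cong\Z$, the function $y$ is a character in $\Lambda_1$ times an $e$-th power in $L$. The same then holds for $\sigma y=y+a$. This function has a simple zero on $T$, so $e=1$.
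\end{proof}

We can now write $T=\bG_m\times T''$ and $\alpha_n=(a(n-b),t_n)$ for large $n$, where $(t_n)$ is a linear recurrence sequence in a finitely generated group. Let $\Gamma_1$ be a finitely generated subgroup of $T(\Qb)$ containing $\Gamma$ and all the points $(a,t_n)$. Put
$$\Delta_1=\{r\in\Q^*\colon(r,1)\in\Gamma_1\},\qquad \Delta=\{r\in\Q^*\colon(r,1)\in\Gamma\},$$
and let $u_n$ be the class of $(a,t_n)^{-1}$ in $\Gamma_1/\Gamma$. A large $n$ lies in $R$ if and only if $n-b\in\Delta_1$ and $(n-b,1)$ has class $u_n$. In particular $\|u_n\|=O(\log n)$ for $n\in R$.

By Lemma~\ref{lem:lrs}, there is $q$ such that $u_n$ is eventually constant on each residue class modulo $q$ that meets $R$ infinitely often. On a tail of such a class, the condition $n\in R$ says exactly that $n-b$ lies in a fixed coset of $\Delta$ in $\Q^*$. This defines an exponential set, and (ii) is proved. \qed

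\subsection{Proof of part (i)}

By Proposition~\ref{prop:entropy}, $\Phi_Y^*$ is quasi-unipotent on $\Pic(Y)_\R$, so $h_A(y_n)=O(n^C)$ for some $C\geq 1$. Factor $\psi$ through a reduced map on a quotient torus, with character group $M_Y$. By Lemma~\ref{lem:height},
\begin{equation}\label{eq:poly}
h(\chi(\alpha_n))=O(n^C)\qquad(\chi\in M_Y,\ n\in R).
\end{equation}

Suppose first that each $\chi\in M_Y$ is killed, in $L^*/\Qb^*$, by a nonzero polynomial in $\sigma$. Then $M_Y$ and $\Lambda$ generate a $\sigma$-stable group of finite rank. It is finitely generated, because $L^*/\Qb^*$ embeds in the free group of divisors on $X$. By Proposition~\ref{prop:split} and Lemma~\ref{lem:characters}, $R$ is eventually periodic.

So we may fix $\chi\in M_Y$ that is killed by no such polynomial. We will show that $|R\cap[0,x]|=O(x^\varepsilon)$. Let $p$ be as in Proposition~\ref{prop:generic}. After passing to a residue class, we have $\chi(\alpha_n)^{p-1}=f(n)$ for large $n$, where $f$ is a quotient of two restricted power series over $\Z_p$. Let $g_1,\dots,g_s$ be a basis of $\chi(\Gamma)^{p-1}\subset1+p\Z_p$, and consider the subanalytic set
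$$\mathcal Z=\Bigl\{(n,e_1,\dots,e_s)\in\Z_p^{1+s}\colon f(n)=\exp\Bigl(\sum_je_j\log g_j\Bigr)\Bigr\}.$$
By \eqref{eq:poly}, each large $n\in R\cap[0,x]$ is the first coordinate of an integer point of $\mathcal Z$ of size $O(x^C)$.

We use the $p$-adic Pila--Wilkie theorem of Cluckers, Comte and Loeser \cite[Section~4.2]{CCL}. A \emph{block} is a point, or a smooth subanalytic set of pure positive dimension contained in a smooth semialgebraic set of the same pure dimension. The theorem gives, for each $\varepsilon>0$, a subanalytic family of blocks contained in $\mathcal Z$ such that the rational points of $\mathcal Z$ of multiplicative height at most $x$ are covered by $O(x^\varepsilon)$ members of the family.

It suffices to show that the coordinate $n$ is locally constant on every block contained in $\mathcal Z$. Indeed, its image on a block is then a subanalytic set of dimension zero, hence finite, and its cardinality is bounded in the family.

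Suppose that $n$ is not locally constant on some block. Then $\mathcal Z$ contains the graph of an analytic map on a disc $n_0+p^\ell\Z_p$ whose coordinates are algebraic functions. On this disc $f=\exp(u)$ with $u$ algebraic over $\Q_p(n)$. Put $u_i(n)=u(n+ip^\ell)$ for $i\ge0$. The function $\exp(u_i)$ interpolates the values of $(\sigma^{ip^\ell}\chi)^{p-1}$ along the orbit. So the field generated over $\Q_p$ by all the $u_i$ and $\exp(u_i)$ has transcendence degree at most $1+\dim X$.

By Ax's theorem \cite{Ax}, any $k$ of the $u_i$ that are $\Q$-linearly independent modulo constants generate, together with their exponentials, a field of transcendence degree at least $k+1$. Hence $\sum_ia_iu_i$ is constant for some integers $a_i$, not all zero. The rational function $\prod_i(\sigma^{ip^\ell}\chi)^{(p-1)a_i}$ then takes one value at infinitely many points of a generic orbit, so it is constant. This contradicts the choice of $\chi$, and the proof of Theorem~\ref{thm:main} is complete. \qed

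\begin{proof}[Proof of Corollary~\ref{cor:main}]
In (a), suppose that $R$ is infinite. Since $\deg\Phi=1$, we have $\Lambda=0$, and $B$ is the normalization of $X$. Proposition~\ref{prop:entropy} then says that $\Phi$ has zero entropy, a contradiction.

In (b), the hypothesis of Theorem~\ref{thm:main}(iii) holds. Its proof shows, through Lemma~\ref{lem:characters}, that an iterate of $\Phi$ is a regular self-map of the coset found in Proposition~\ref{prop:generic}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ax} J. Ax, \emph{On Schanuel's conjectures}, Ann. of Math. (2) \textbf{93} (1971), 252--268.

\bibitem{BK} E. Bedford and K. Kim, \emph{Periodicities in linear fractional recurrences: degree growth of birational surface maps}, Michigan Math. J. \textbf{54} (2006), 647--670.

\bibitem{BCH} J. P. Bell, S. Chen and E. Hossain, \emph{Rational dynamical systems, $S$-units, and $D$-finite power series}, Algebra Number Theory \textbf{15} (2021), 1699--1728.

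\bibitem{BG} J. P. Bell and D. Ghioca, \emph{Intersections of orbits of self-maps with subgroups in semiabelian varieties}, arXiv:2210.03152.

\bibitem{BGT} J. P. Bell, D. Ghioca and T. J. Tucker, \emph{The dynamical Mordell--Lang problem for \'etale maps}, Amer. J. Math. \textbf{132} (2010), 1655--1675.

\bibitem{BGT-book} J. P. Bell, D. Ghioca and T. J. Tucker, \emph{The Dynamical Mordell--Lang Conjecture}, Math. Surveys Monogr. \textbf{210}, Amer. Math. Soc., 2016.

\bibitem{CF} S. Cantat and C. Favre, \emph{Sym\'etries birationnelles des surfaces feuillet\'ees}, J. Reine Angew. Math. \textbf{561} (2003), 199--235.

\bibitem{CCL} R. Cluckers, G. Comte and F. Loeser, \emph{Non-Archimedean Yomdin--Gromov parametrizations and points of bounded height}, Forum Math. Pi \textbf{3} (2015), e5.

\bibitem{CZ} P. Corvaja and U. Zannier, \emph{A lower bound for the height of a rational function at $S$-unit points}, Monatsh. Math. \textbf{144} (2005), 203--224.

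\bibitem{DN} T.-C. Dinh and V.-A. Nguy\^en, \emph{Comparison of dynamical degrees for semi-conjugate meromorphic maps}, Comment. Math. Helv. \textbf{86} (2011), 817--840.

\bibitem{Ev} J.-H. Evertse, \emph{On sums of $S$-units and linear recurrences}, Compositio Math. \textbf{53} (1984), 225--244.

\bibitem{Gi} M. H. Gizatullin, \emph{Rational $G$-surfaces}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{44} (1980), 110--144.

\bibitem{JH} W. Jian and K. He, \emph{Decidability of the Skolem problem for integer linear recurrence sequences}, arXiv:2612.20482.

\bibitem{Ka} Y. Kawamata, \emph{Characterization of abelian varieties}, Compositio Math. \textbf{43} (1981), 253--276.

\bibitem{KL} H. Krieger, A. Levin, Z. Scherr, T. J. Tucker, Y. Yasufuku and M. E. Zieve, \emph{Uniform boundedness of $S$-units in arithmetic dynamics}, Pacific J. Math. \textbf{274} (2015), 97--106.

\bibitem{La} M. Laurent, \emph{\'Equations diophantiennes exponentielles}, Invent. Math. \textbf{78} (1984), 299--327.

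\bibitem{Le} A. Levin, \emph{Greatest common divisors and Vojta's conjecture for blowups of algebraic tori}, Invent. Math. \textbf{215} (2019), 493--533.

\bibitem{Li} D. I. Lieberman, \emph{Compactness of the Chow scheme: applications to automorphisms and deformations of K\"ahler manifolds}, Lecture Notes in Math. \textbf{670}, Springer, 1978, 140--186.

\bibitem{Ma} Y. Matsuzawa, \emph{Vojta's conjecture, heights associated with subschemes, and primitive prime divisors in arithmetic dynamics}, arXiv:2012.04693.

\bibitem{MY} J. Mello and Y. Yasufuku, \emph{On higher dimensional integrality and multiplicative dependence in semigroup algebraic dynamics}, arXiv:2604.03745.

\bibitem{Po} B. Poonen, \emph{$p$-adic interpolation of iterates}, Bull. Lond. Math. Soc. \textbf{46} (2014), 525--527.

\bibitem{PS} A. J. van der Poorten and H. P. Schlickewei, \emph{Additive relations in fields}, J. Austral. Math. Soc. Ser. A \textbf{51} (1991), 154--170.

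\bibitem{Si} J. H. Silverman, \emph{Integer points, Diophantine approximation, and iteration of rational maps}, Duke Math. J. \textbf{71} (1993), 793--829.

\bibitem{Xi1} J. Xie, \emph{The dynamical Mordell--Lang conjecture for polynomial endomorphisms of the affine plane}, Ast\'erisque \textbf{394} (2017).

\bibitem{Xi2} J. Xie, \emph{The existence of Zariski dense orbits for endomorphisms of projective surfaces} (with an appendix in collaboration with T. Tucker), J. Amer. Math. Soc. \textbf{38} (2025), 1--62.

\bibitem{Ya} Y. Yasufuku, \emph{Integral points and relative sizes of coordinates of orbits in $\bP^N$}, Math. Z. \textbf{279} (2015), 1121--1141.

\bibitem{Za} U. Zannier, \emph{Hilbert irreducibility above algebraic groups}, Duke Math. J. \textbf{153} (2010), 397--425.

\end{thebibliography}

\end{document}
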